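\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\md}{\,{\rm d}}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathbb T}
\newcommand{\Db}{\overline D}
\newcommand{\ta}{{\widetilde a}}
\newcommand{\tu}{\widetilde u}
\newcommand{\tv}{\widetilde v}
\newcommand{\tB}{\widetilde B}
\newcommand{\tP}{\widetilde P}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Weyl asymptotics at the Landau threshold]
{Weyl asymptotics at the Landau threshold for arbitrary magnetic fields
and de\,Gennes' boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

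\begin{document}

\begin{abstract}
We count the eigenvalues of $-(h\nabla-iA)^2-hB$ in a planar domain, with the de\,Gennes condition on some boundary components and the Dirichlet condition on the others. The field $B=\curl A$ is any smooth function and may change sign. We prove a Weyl formula that is uniform for all energies in $]-h,0]$, with the optimal remainder $\mathcal O(h^{-1/2})$. Its leading coefficient is non-local and is given by a double obstacle problem. The same problem counts the exponentially small positive eigenvalues. For non-negative fields we also obtain the second term, with a logarithmic remainder.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with smooth boundary and outward unit normal $\nu$. Let $\Gamma$ be a union of components of $\partial\Omega$ and put $\Gamma_D=\partial\Omega\setminus\Gamma$. Either set may be empty. Given $A\in C^\infty(\overline\Omega;\mathbb R^2)$, $\gamma\in C^\infty(\Gamma;\mathbb R)$ and $\alpha\geq\frac12$, we study the operator defined by the form
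\begin{equation}\label{form}
q_h[u]=\int_\Omega\left(|(h\nabla-iA)u|^2-hB|u|^2\right)\md x
+h^{1+\alpha}\int_\Gamma\gamma|u|^2\md s,\qquad B=\curl A,
\end{equation}
on the functions $u\in H^1(\Omega)$ that vanish on $\Gamma_D$. This is one component of the Pauli operator, with the de\,Gennes condition $\nu\cdot(h\nabla-iA)u+h^\alpha\gamma u=0$ on $\Gamma$. We write $N_h(E)$ for the number of its eigenvalues less than $E$, counted with multiplicity. If $B=1$, it is the magnetic Laplacian minus the lowest Landau level $h$, and
$$N(\alpha,\gamma\,;\,b_0h):=N_h\big((b_0-1)h\big)$$
is the number of eigenvalues of the magnetic Laplacian below $b_0h$.

For $B=1$, $\Gamma=\partial\Omega$ and a \emph{fixed} $b_0<1$, Frank \cite{Fr} ($\gamma=0$) and Kachmar \cite{Ka} proved that $h^{1/2}N(\alpha,\gamma\,;\,b_0h)$ converges to the integral of a local density over $\partial\Omega$. Refinements are given in \cite{FLRV}. That density diverges as $b_0\to1$. At $b_0=1$, Fournais, Frank, Goffeng, Kachmar and Sundqvist \cite{FFGKS} showed that the Neumann count is asymptotic to $|\Omega|/(2\pi h)$. So the formulae for fixed $b_0$ locate only a vanishing proportion of the eigenvalues below $h$, and one would like to know where the others are. For variable fields, \cite{FFGKS} bounds $N_h(0)$ from below by the magnetic flux. With Dirichlet components, the count at $b_0=1$ has been studied for the strip and the annulus, where variables separate \cite{FK,NA}.

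We answer these questions for all domains and fields as above. The answer involves a free boundary problem. For $\tau\in\,]0,\infty]$, let $\varphi_\tau$ be the unique minimizer of
\begin{equation}\label{obstacle}
\int_\Omega\left(\tfrac12|\nabla\varphi|^2+B\varphi\right)\md x
\quad\text{among}\quad\varphi\in H^1_0(\Omega),\quad-\tau\leq\varphi\leq0 .
\end{equation}
It belongs to $C^1(\overline\Omega)$, and we define two non-negative numbers,
\begin{equation}\label{WM}
\W(\tau)=\int_\Gamma\partial_\nu\varphi_\tau\md s,\qquad
\M(\tau)=\int_{\{\varphi_\tau=-\tau\}}B\md x .
\end{equation}
Every energy in $]-h,0]$ can be written as $-he^{-2\tau/h}$ with $\tau\in\,]0,\infty]$.

\begin{thm}\label{thm1}
There exist $C,h_0>0$ such that, for all $h\in\,]0,h_0]$ and all $\tau\in\,]0,\infty]$,
\begin{equation}\label{main}
\left|N_h\big(-he^{-2\tau/h}\big)-\frac{\W(\tau)}{2\pi h}\right|\leq Ch^{-1/2}.
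\end{equation}
\end{thm}

Nothing is assumed about the sign of $B$, its zero set, or the free boundaries of \eqref{obstacle}. The number $\tau$ may depend on $h$ in any way.

\begin{rem}
{\rm Take $\tau=\infty$. If $\Gamma=\partial\Omega$, Theorem~\ref{thm1} and \eqref{beta} below give
$$N_h(0)=\frac1{2\pi h}\int_{\{\varphi_\infty<0\}}B\md x+\mathcal O(h^{-1/2}).$$
The integral is at least $\int_\Omega B$, with equality exactly when the solution of $\Delta\phi=B$, $\phi|_{\partial\Omega}=0$, is non-positive. The flux bound of \cite{FFGKS} is therefore sharp to leading order in that case and in no other.

If $B\geq0$ and $\Gamma$ is arbitrary, then $\Delta\varphi_\infty=B$, and Green's formula gives
$$N_h(0)=\frac1{2\pi h}\int_\Omega\omega B\md x+\mathcal O(h^{-1/2}).$$
Here $\omega$ is the harmonic function equal to $1$ on $\Gamma$ and to $0$ on $\Gamma_D$. This solves the counting problem of \cite{FK} in general smooth bounded domains.}
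\end{rem}

The obstacle problem also governs the other side of the threshold.

\begin{thm}\label{thm2}
Let $\tau_0>0$. As $h\to0$, uniformly for $\tau\geq\tau_0$,
\begin{equation}\label{above}
N_h\big(he^{-2\tau/h}\big)=\frac{\W(\tau)+\M(\tau)}{2\pi h}+\mathcal O(h^{-1/2}).
\end{equation}
For the Dirichlet problem, $\Gamma=\emptyset$, the remainder is $\mathcal O(|\ln h|)$.
\end{thm}

For the Dirichlet problem, eigenvalues of fixed index are studied in \cite{EKP,BLRS}, and approximate zero modes are counted in \cite{El}. Theorem~\ref{thm2} gives the distribution of these modes on the exponential scale.

The de\,Gennes coefficient enters at the next order.

\begin{thm}\label{thm3}
Assume that $B\geq0$ and $B\not\equiv0$, and let $\tau_0>0$. As $h\to0$, uniformly for $\tau\in[\tau_0,\infty]$,
\begin{align*}
N_h\big(-he^{-2\tau/h}\big)&=\frac{\W(\tau)}{2\pi h}
-\frac{h^{\alpha-1}}{2\pi}\int_\Gamma\gamma\md s+\mathcal O(|\ln h|),\\
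N_h\big(he^{-2\tau/h}\big)&=\frac{\W(\tau)+\M(\tau)}{2\pi h}
-\frac{h^{\alpha-1}}{2\pi}\int_\Gamma\gamma\md s+\mathcal O(|\ln h|).
\end{align*}
\end{thm}

Taking $\alpha=\frac12$ and $\int_\Gamma\gamma\neq0$, we see that the remainder $\mathcal O(h^{-1/2})$ in \eqref{main} and \eqref{above} is optimal. The lower bound in \eqref{main} has a version with explicit constants, valid for every $h$. We write $f_\pm=\max(\pm f,0)$.

\begin{thm}\label{thm4}
Assume that $\Gamma=\partial\Omega$ has $d+1$ components. For all $h,\tau,r\in\,]0,\infty[$ with $r^2\geq h\max B_-$,
$$N_h\big(-r^2e^{-2\tau/h}\big)\geq\frac1{2\pi h}
\left(\W(\tau)-h^\alpha\int_{\partial\Omega}\gamma\md s-2r|\partial\Omega|\right)-2d.$$
\end{thm}

For $B\geq0$ and $d=0$, the limit $\tau\to\infty$, $r\to0$ is the inequality of \cite{FFGKS}.

Finally we return to the operator of \cite{Ka}, for which exterior domains are also allowed. If $\Omega$ is the connected exterior of a smooth compact set and $B=1$, we define $\W(\tau)$ by using the domain $\Omega\cap\{|x|<R\}$, with $\Gamma=\partial\Omega$ and $R$ large. The result does not depend on $R$.

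\begin{corol}\label{cor}
Let $B=1$, $\Gamma=\partial\Omega$ and $\tau=\frac h2\ln\frac1{1-b_0}$. Then
$$N(\alpha,\gamma\,;\,b_0h)=\frac{\W(\tau)}{2\pi h}+\mathcal O(h^{-1/2}),$$
uniformly for $b_0\in\,]0,1]$ if $\Omega$ is bounded, and uniformly for bounded $\tau>0$ if $\Omega$ is an exterior domain. Moreover $\W(\tau)\sim|\partial\Omega|\sqrt{2\tau}$ as $\tau\to0$. Hence the remainder is negligible whenever $h\to0$ and $b_0\to1$.
\end{corol}

In a bounded domain $\W(\tau)$ is then the area of the layer $\{\varphi_\tau>-\tau\}$. So the numbers $-\frac h2\ln(1-\lambda_j/h)$, where $\lambda_j$ runs over the eigenvalues of the magnetic Laplacian below $h$, have the limiting distribution function $\W(\tau)/|\Omega|$.

We do not treat Dirichlet and de\,Gennes conditions meeting on one component, nor the second term for sign-changing fields.

Several ideas come from earlier work. The use of a first order boundary operator and of an index to produce negative eigenvalues is due to \cite{FFGKS}. A double obstacle problem was used by Hitrik, Sj\"ostrand and Vogel \cite{HSV} to count exponentially small singular values of $\overline\partial$ on closed surfaces. They obtain the leading term for fields changing sign along a curve, and this is the closest precedent of Theorem~\ref{thm2}. Related envelopes describe small eigenvalues of Toeplitz operators \cite{Fi}. We also use the supersymmetry argument of \cite{AC} and the duality method of \cite{Ho}.

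The main difficulty in Theorem~\ref{thm1} is to decide the \emph{sign} of exponentially small eigenvalues. We conjugate by $e^{\varphi_\tau/h}$, which removes the field outside the contact sets of \eqref{obstacle}. Both bounds then reduce to the relative position of two spectral projections on a curve.

Section~\ref{sec-model} contains the model problems. Theorems~\ref{thm1} and~\ref{thm4} and Corollary~\ref{cor} are proved in Section~\ref{sec-below}, Theorem~\ref{thm2} in Section~\ref{sec-above}, and Theorem~\ref{thm3} in Section~\ref{sec-two}. Boundary coordinates are described in the appendix.

\section{Analysis of the model problems}\label{sec-model}

\subsection{Notation and basic identities}
We put
$$b=h^{-1},\quad k=\sqrt b,\quad a=bA,\quad g=h^{\alpha-1}\gamma,\quad
q=h^{-2}q_h,\quad\varepsilon=be^{-2b\tau},$$
and $\N(\lambda)=N_h(h^2\lambda)$. Thus $|g|\leq Ck$ for $h\leq1$, and we have to estimate $\N(\pm\varepsilon)$. Constants are independent of $h$ and $\tau$. Since $\N(-\varepsilon)\to\N(0)$ as $\tau\to\infty$, we may assume $\tau<\infty$.

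We say that an inequality holds \emph{after $n$ conditions} if it holds on the common kernel of at most $n$ linear functionals. If $q[u]\geq\lambda\|u\|^2$ after $n$ conditions, then $\N(\lambda)\leq n$.

For any real vector field $a\in W^{1,p}(U)$, $p>2$, on a smooth bounded domain $U$, write
$$\nabla_a=\nabla-ia=(\nabla_1,\nabla_2),\qquad
\Db_a=\nabla_1+i\nabla_2,\qquad D_a=\nabla_1-i\nabla_2 .$$
The formal adjoint of $\Db_a$ is $-D_a$. On $\partial U$, oriented with $U$ on the left, let $P=-i\partial_s-a_s$, where $a_s$ is the tangential component of $a$. Stokes' formula for the current ${\rm Im}(\overline u\nabla_au)$ gives, for $u\in H^1(U)$,
\begin{align}
\|\Db_au\|^2&=\|\nabla_au\|^2-\int_U\curl a\,|u|^2-\langle u,Pu\rangle_{\partial U},\label{B1}\\
\|D_au\|^2&=\|\nabla_au\|^2+\int_U\curl a\,|u|^2+\langle u,Pu\rangle_{\partial U}.\label{B2}
\end{align}
For a real $\phi\in W^{2,p}(U)$, set $\ta=a-(-\partial_2\phi,\partial_1\phi)$. Then
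\begin{equation}\label{conj}
\Db_a(e^{-\phi}\tu)=e^{-\phi}\Db_\ta\tu,\qquad D_a(e^{\phi}\tv)=e^{\phi}D_\ta\tv .
\end{equation}
The field and the boundary operator of $\ta$ are
$$\tB=\curl a-\Delta\phi,\qquad\tP=P+\partial_\nu\phi .$$
The IMS formula holds for $\Db_a$ as it does for $\nabla_a$. That is, if $\sum\chi_j^2=1$, then $\sum|\Db_a(\chi_ju)|^2=|\Db_au|^2+\sum|\nabla\chi_j|^2|u|^2$. We write $\T=\mathbb R/2\pi\mathbb Z$.

\begin{lem}\label{few}
Let $U$ be a bounded Lipschitz domain and $M>0$. For every bounded real $a$, the form $\|\nabla_au\|^2$ on $H^1(U)$ has at most $C(U,M)$ eigenvalues below $M$. On a cylinder $\T\times I$ with $|I|=1/k\leq1$, we have $\|\nabla_au\|^2\geq Mk^2\|u\|^2$ after $C(M)k$ conditions.
\end{lem}
\paragraph{\bf Proof.}
The magnetic Neumann semigroup is pointwise dominated by the non-magnetic one \cite{HS}. So its Hilbert--Schmidt norm at time $1$ is bounded independently of $a$, which gives the first claim. For the second, cut the cylinder into $\mathcal O(k)$ rectangles with both sides comparable to $1/k$, and rescale.\hfill$\Box$

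\subsection{The obstacle problem}
By the standard theory of obstacle problems \cite[Chapter~5]{Ro}, $\varphi_\tau\in W^{2,p}(\Omega)$ for all $p<\infty$. The function $\beta_\tau=B-\Delta\varphi_\tau$ satisfies, almost everywhere,
\begin{equation}\label{beta}
\beta_\tau=\begin{cases}
B\geq0&\text{on }K_\tau:=\{\varphi_\tau=-\tau\},\\
0&\text{on }\{-\tau<\varphi_\tau<0\},\\
B\leq0&\text{on }\{\varphi_\tau=0\}.
\end{cases}
\end{equation}
In particular $|\Delta\varphi_\tau|\leq|B|$. Hence $\varphi_\tau$ is bounded in $W^{2,p}(\Omega)$ and in $C^{1,1/2}(\overline\Omega)$, uniformly in $\tau$. Also $\varphi_\tau=\varphi_\infty$ for $\tau\geq\max|\varphi_\infty|$.

Let $(s,t)$ be the conformal coordinates near $\Gamma$ given in the appendix. For small $\delta>0$, let $\Omega'=\Omega\setminus\{t\leq\delta\}$ and $\Gamma'=\{t=\delta\}$. We denote by $\varphi'_\tau,\beta'_\tau,\W',\M'$ the objects attached to $(\Omega',\Gamma')$.

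\begin{lem}\label{stab}
If $\tau_1<\tau_2$, then $0\leq\varphi_{\tau_1}-\varphi_{\tau_2}\leq\tau_2-\tau_1$. In particular $\W$ is non-decreasing. Moreover, uniformly in $\tau>0$,
$$\|\varphi'_\tau-\varphi_\tau\|_{L^\infty(\Omega')}+|\W'(\tau)-\W(\tau)|\leq C\delta .$$
\end{lem}
\paragraph{\bf Proof.}
By \eqref{beta}, $\varphi_{\tau_1}-\varphi_{\tau_2}$ is superharmonic where it is negative and subharmonic where it exceeds $\tau_2-\tau_1$. The maximum principle gives the first claim. Likewise $\varphi'_\tau-\varphi_\tau$ is subharmonic where positive and superharmonic where negative, and it is $\mathcal O(\delta)$ on $\partial\Omega'$. This gives the uniform bound.

For the flux we use the $L^1$ argument of \cite{BS}. Take a diffeomorphism $F:\overline{\Omega'}\to\overline\Omega$ with $\|F-{\rm id}\|_{C^2}\leq C\delta$, and let $z=\varphi'_\tau-\varphi_\tau\circ F$. This function vanishes on $\partial\Omega'$. By the uniform $W^{2,p}$ bound,
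$$\Delta z=m+f,\qquad m=\beta_\tau\circ F-\beta'_\tau,\qquad\|f\|_{L^1}\leq C\delta .$$
By \eqref{beta}, $mz\geq0$. Since $\int{\rm sgn}(z)\Delta z\leq0$, we get $\int_{\{z\neq0\}}|m|\leq\|f\|_{L^1}$. As $\Delta z=0$ a.e.\ on $\{z=0\}$, it follows that $\|\Delta z\|_{L^1}\leq C\delta$.

If $\omega'$ is the harmonic measure of $\Gamma'$ in $\Omega'$, then $\int_{\Gamma'}\partial_\nu z=\int_{\Omega'}\omega'\Delta z=\mathcal O(\delta)$. Finally $\int_{\Gamma'}\partial_\nu(\varphi_\tau\circ F)=\W(\tau)+\mathcal O(\delta)$.\hfill$\Box$

\subsection{A family of first order operators on the circle}\label{circle}
Let $V$ be real and continuous on $\T$. The eigenvalues of $-i\partial_s-V$ are $n-\frac1{2\pi}\int V$, $n\in\mathbb Z$, and the $n$-th eigenfunction is unimodular with winding number $n$. Let $\Pi_V$ be the spectral projection on $[0,\infty[$, and let $e_V$ be the eigenfunction with the least non-negative eigenvalue. Then $\Ran\Pi_V$ is $e_V$ times the Hardy space.

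\begin{lem}\label{proj}
Let $\Pi_j=\Pi_{V_j}$, $j=1,2$, and $\Theta=e_{V_2}/e_{V_1}$.
\begin{enumerate}
\item The map $\Pi_1:\Ran\Pi_2\to\Ran\Pi_1$ is Fredholm, and its index is larger than $\frac1{2\pi}\int(V_1-V_2)-1$.
\item In the two eigenbases, $(1-\Pi_1)\Pi_2$ has the matrix $\widehat\Theta(l-n)$, $l<0\leq n$. Moreover $-i\Theta'/\Theta=V_2-V_1+c$ with a constant $|c|<1$.
\item Let $Y\subset\Ran\Pi_2$ be closed, of codimension $m$, and such that $\|(1-\Pi_1)y\|\leq\frac12\|y\|$ on $Y$. Then $Z=\Ran(1-\Pi_1)+Y$ has codimension at most $\frac1{2\pi}\int(V_2-V_1)+m+1$ in $L^2(\T)$, and
$$\|(1-\Pi_1)u\|^2+\|\Pi_2u\|^2\geq\tfrac12\|u\|^2,\qquad\forall~u\in Z.$$
\end{enumerate}
\end{lem}
\paragraph{\bf Proof.}
The map in (1) is unitarily equivalent to the Toeplitz operator with symbol $\Theta$. Its index is minus the winding number of $\Theta$ \cite[Chapter~7]{Do}, namely $\lceil\frac1{2\pi}\int V_1\rceil-\lceil\frac1{2\pi}\int V_2\rceil$. Statement (2) is immediate.

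In (3), $\Pi_1$ is injective on $Y$, and the codimension of $Z$ is that of $\Pi_1Y$ in $\Ran\Pi_1$. So the bound on it follows from (1). If $u=x+y$ with $\Pi_1x=0$ and $y\in Y$, then $\|x\|^2+\|y\|^2\leq2\|u\|^2$ and
$$\|u\|^2=\langle(1-\Pi_1)u,x\rangle+\langle\Pi_2u,y\rangle .$$
We conclude by the Cauchy--Schwarz inequality.\hfill$\Box$\\

By scaling, statement (1) holds on a circle of any length.

\subsection{The model operator on a thin cylinder}
Let $\Sigma=\T\times\{0\}$ and $S_\pm=\T\times\{0<\pm t<1/k\}$, with $k\geq1$.

\begin{lem}\label{cyl}
Let $M>0$, and let $a\in W^{1,p}(S_\pm)$ satisfy $|\curl a|\leq Mk^2$. Put $P=-i\partial_s-a_s(s,0)$. For $u\in H^1(S_\pm)$ vanishing on $\{|t|=1/k\}$, we have after $C(M)k$ conditions
$$\|\Db_au\|^2-Mk^2\|u\|^2\geq k\,\|\mathbf 1(\pm P\leq0)u\|^2_\Sigma-\tfrac k4\|u\|^2_\Sigma .$$
\end{lem}
\paragraph{\bf Proof.}
After a gauge transformation that is trivial on $\Sigma$, we have $a_t=0$ and $|a_s(s,t)-a_s(s,0)|\leq Mk$. Let $u_p(t)$ be the coefficient of $u(\cdot,t)$ on the normalized eigenfunction of $P$ with eigenvalue $p$. With $M_1=2M^2+2M$, the left side is at least
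$$\tfrac12\sum_p\int\left(|u_p'+pu_p|^2-M_1k^2|u_p|^2\right)\md t=\tfrac12\sum_pJ_p,$$
where
$$J_p=\int\left(|u_p'|^2+(p^2-M_1k^2)|u_p|^2\right)\md t\mp p|u_p(0)|^2 .$$
Let $M_2=1+2M_1$. For $|p|\geq M_2k$,
$$J_p\geq\Big(\sqrt{p^2-M_1k^2}\mp p\Big)|u_p(0)|^2\geq\big(|p|\mp p-\tfrac k2\big)|u_p(0)|^2 .$$
There are $\mathcal O(k)$ other values of $p$. For each of them we require that $u_p(0)=0$ and that $u_p$ be orthogonal to the Dirichlet eigenfunctions of the interval with eigenvalue below $M_1k^2$. This is a bounded number of conditions for each $p$, and it gives $J_p\geq0$.\hfill$\Box$

\section{Proof of Theorems~\ref{thm1} and \ref{thm4}}\label{sec-below}

\subsection{The lower bound}
Let $d$ be the number of inner boundary components of $\Omega$ contained in $\Gamma$. For $\lambda>0$ put $Q[u]=\|\Db_au\|^2+\lambda\|u\|^2$. By \eqref{B1},
\begin{equation}\label{qQ}
q[u]+\lambda\|u\|^2=Q[u]+\langle u,(P+g)u\rangle_\Gamma .
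\end{equation}

\begin{prop}\label{lower}
Let $\lambda,\sigma>0$ and $\rho\geq1$. Let $\phi\in W^{2,p}(\Omega)$ vanish on $\Gamma$. Let $\chi:\overline\Omega\to[0,1]$ be Lipschitz, equal to $1$ on $\Gamma$ and to $0$ on $\Gamma_D$. Assume that
\begin{equation}\label{hyp}
\lambda\leq\sigma^2e^{2\phi},\qquad\tB_-+|\nabla\chi|^2\leq\sigma^2e^{2\phi}\quad\text{a.e.\ in }\Omega .
\end{equation}
Then there is a space $\mathcal S$ of smooth solutions of $D_a\Db_au=\lambda u$, $u|_{\Gamma_D}=0$, such that
\begin{equation}\label{dimS}
\dim\mathcal S\geq\frac1{2\pi}\int_\Gamma\big(\partial_\nu\phi-g-(\rho+1)\sigma\big)\md s-2d
\end{equation}
and $\rho\,Q[u]+\langle u,(P+g)u\rangle_\Gamma<0$ for all $u\in\mathcal S\setminus\{0\}$. In particular $\N(-\lambda)\geq\dim\mathcal S$.
\end{prop}
\paragraph{\bf Proof.}
Here $s$ is the arc length. We regard $\nu$ as a complex number and define the curvature $\kappa$ by $\partial_s\nu=i\kappa\nu$.

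{\it Step~1. Construction of $\mathcal S$.}
For $f\in C^\infty(\Gamma)$, let $u$ solve $D_a\Db_au=\lambda u$ with $u=f$ on $\Gamma$ and $u=0$ on $\Gamma_D$. This problem is well posed because $Q$ is positive on $H^1_0(\Omega)$. Put $v=\Db_au$ and
$$\mathsf Qf=\overline\nu\,v|_\Gamma=\nu\cdot\nabla_au|_\Gamma-Pf .$$
An integration by parts gives $\langle f,\mathsf Qf\rangle_\Gamma=Q[u]$. The Dirichlet-to-Neumann map is a pseudodifferential operator with principal symbol $|\xi|$ \cite[Chapter~7]{Ta}. So $\mathsf Q$ is a positive, injective pseudodifferential operator with principal symbol $|\xi|-\xi$.

Choose a smooth function $w\leq\partial_\nu\phi$ on $\Gamma$ and set
$$\Pi_1=\mathbf 1(P+g+\rho\sigma\geq0),\qquad\Pi_2=\mathbf 1(P+w+\kappa-\sigma\geq0).$$
Both differ from the Hardy projection by smoothing operators. Let $\mathcal S$ consist of the solutions whose boundary value satisfies
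$$\Pi_1f=0,\qquad(1-\Pi_2)\mathsf Qf=0 .$$
The compression of $\mathsf Q$ to $\Ran(1-\Pi_2)$ is elliptic, self-adjoint and injective, hence invertible. The operator $(1-\Pi_2)\mathsf Q\Pi_2$ is smoothing. So the second condition means that $f=f_0+Rf_0$, where $f_0\in\Ran\Pi_2$ and $R:\Ran\Pi_2\to\Ran(1-\Pi_2)$ is smoothing.

Thus $\mathcal S$ is isomorphic to the kernel of $\Pi_1(1+R):\Ran\Pi_2\to\Ran\Pi_1$. This kernel consists of smooth functions, since $f_0=(\Pi_2-\Pi_1-\Pi_1R)f_0$ on it. As $R$ is compact, Lemma~\ref{proj}(1) gives
$$\dim\mathcal S\geq\sum_j\left(\frac1{2\pi}\int_{\Gamma_j}\big(w+\kappa-g-(\rho+1)\sigma\big)\md s-1\right),$$
where $\Gamma_j$ are the components of $\Gamma$. Now $\int_{\Gamma_j}\kappa$ equals $2\pi$ on the outer component and $-2\pi$ on the others. Since $\dim\mathcal S$ is an integer, \eqref{dimS} follows if $w$ is close enough to $\partial_\nu\phi$.

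{\it Step~2. The energy estimate.}
Let $u\in\mathcal S\setminus\{0\}$ and $\tv=e^{-\phi}v$. Since $\overline\nu v\in\Ran\Pi_2$,
$$\langle v,\tP v\rangle_\Gamma=\langle\overline\nu v,(P+\partial_\nu\phi+\kappa)\overline\nu v\rangle_\Gamma\geq\sigma\|v\|_\Gamma^2 .$$
We use in turn $D_av=\lambda u$ with \eqref{conj}, then \eqref{hyp}, and then the difference of \eqref{B2} and \eqref{B1}:
\begin{align*}
2\sigma^2Q[u]&=2\sigma^2\int_\Omega e^{2\phi}\left(|\tv|^2+\lambda^{-1}|D_\ta\tv|^2\right)\\
&\geq\|D_\ta(\chi\tv)\|^2+2\int_\Omega\tB_-|\chi\tv|^2
\geq2\langle v,\tP v\rangle_\Gamma .
\end{align*}
Hence $\|v\|_\Gamma^2\leq\sigma Q[u]$. Since $Q[u]\leq\|f\|_\Gamma\|v\|_\Gamma$, we obtain $Q[u]\leq\sigma\|f\|^2_\Gamma$. Finally $\Pi_1f=0$ gives $\langle f,(P+g)f\rangle_\Gamma<-\rho\sigma\|f\|_\Gamma^2$.\hfill$\Box$\\

\paragraph{\bf Proof of Theorem~\ref{thm4}.}
Take $\phi=b\varphi_\tau$, $\chi=1$, $\rho=1$, $\sigma=r/h$ and $\lambda=\sigma^2e^{-2b\tau}$. By \eqref{beta}, $\tB=b\beta_\tau$ is negative only where $\phi=0$, and there $\tB_-\leq\sigma^2$. So \eqref{hyp} holds.\hfill$\Box$\\

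To allow for Dirichlet components we take
\begin{equation}\label{choice}
\phi=b\varphi_\tau+2(1-\omega)\ln b,\qquad\chi=\min\big(1,\,b\dist(\cdot,\Gamma_D)\big),
\end{equation}
where $\omega$ is the harmonic measure of $\Gamma$. We still have $\tB=b\beta_\tau$. Moreover $\phi\geq b\varphi_\tau$ everywhere, and $\phi\geq2\ln b-C$ on the support of $\nabla\chi$. So for large $b$, \eqref{hyp} holds with $\sigma^2=(1+2\|B\|_\infty)b$ and any $\lambda\leq\varepsilon$. For each fixed $\rho$ we get
\begin{equation}\label{dimS2}
\dim\mathcal S\geq\frac{b\,\W(\tau)}{2\pi}-Ck .
\end{equation}
With $\lambda=\varepsilon$, this is the lower bound in Theorem~\ref{thm1}.

\subsection{The upper bound}\label{sec-upper}
We cut $\Omega$ along $\Gamma'=\{t=\delta\}$, with $\delta=1/k$, and conjugate only on the inner side. Let $S_-=\{0<t<\delta\}$ and $S_+=\{\delta<t<2\delta\}$. In $\Omega'$ put $\phi=b\varphi'_\tau$ and $\tu=e^\phi u$, so that $\tu=u$ on $\Gamma'$. For $|\lambda|\leq b$, \eqref{B1} and \eqref{conj} give
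\begin{equation}\label{split}
q[u]-\lambda\|u\|^2=I(u)+\int_{\Omega'}e^{-2\phi}\left(|\Db_\ta\tu|^2-\lambda|\tu|^2\right),
\end{equation}
where
$$I(u)=\int_{S_-}\left(|\nabla_au|^2-(bB+\lambda)|u|^2\right)+\int_\Gamma g|u|^2+\langle u,Pu\rangle_{\Gamma'} .$$
Choose a partition of unity $\chi_1^2+\chi_2^2=1$ with gradients $\mathcal O(k)$, such that $\chi_1=1$ near $\Gamma'$ and $\chi_1$ is supported in $\{0<t<2\delta\}$.

\begin{prop}\label{upper}
Fix $c\in\,]0,1]$ and $M>0$. Uniformly in $\tau>0$ and $|\lambda|\leq b$, after $\frac b{2\pi}\W(\tau)+Ck$ conditions we have
\begin{equation}\label{up}
I(u)+c\left(\|\Db_\ta(\chi_1\tu)\|^2_{S_+}-Mk^2\|\chi_1\tu\|^2_{S_+}\right)\geq0 .
\end{equation}
\end{prop}
\paragraph{\bf Proof.}
We treat each component of $\Gamma'$ separately, in the coordinates $(s,t)$. Let $w=-\partial_t\phi(\cdot,\delta)$, so that $\tP=P+w$ on $\Gamma'$. Put
$$\Pi_1=\mathbf 1(\tP\geq0),\qquad\Pi_2=\mathbf 1(P\geq0).$$

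{\it Step~1. Reduction to two projections.}
We apply the IMS formula on $S_-$, and then \eqref{B1} to $\chi_1u$. As part of $\partial S_-$, the curve $\Gamma'$ has the opposite orientation, so the term $\langle u,Pu\rangle_{\Gamma'}$ cancels. Together with the trace inequality for $|\chi_2u|$ on $\Gamma$ and the bound $|g|\leq Ck$, this yields
\begin{align*}
I(u)\geq{}&c\left(\|\Db_a(\chi_1u)\|^2_{S_-}-Ck^2\|\chi_1u\|^2_{S_-}\right)\\
&+\tfrac12\left(\|\nabla_a(\chi_2u)\|^2_{S_-}-Ck^2\|\chi_2u\|^2_{S_-}\right).
\end{align*}
By Lemma~\ref{few}, the second line is non-negative after $Ck$ conditions. We apply Lemma~\ref{cyl} to $\chi_1u$ on $S_-$ and to $\chi_1\tu$ on $S_+$. After $Ck$ further conditions, the left side of \eqref{up} is at least
\begin{equation}\label{twoproj}
ck\left(\|\Pi_2u\|^2_{\Gamma'}+\|(1-\Pi_1)u\|^2_{\Gamma'}-\tfrac12\|u\|^2_{\Gamma'}\right).
\end{equation}

{\it Step~2. A Hilbert--Schmidt estimate.}
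Let $\Theta=e^{i\theta_0}$ be as in Lemma~\ref{proj}, so that $|\theta_0'-w|<1$. We claim that
\begin{equation}\label{HS}
\|(1-\Pi_1)\Pi_2\|_{\rm HS}^2=\sum_{j<0}|j|\,|\widehat\Theta(j)|^2\leq Ck .
\end{equation}
Define $\theta$ on $S_+$ by $\theta(s,\delta)=\theta_0(s)$ and $\partial_t\theta=\partial_s\phi$. Then
$$\partial_t(\partial_s\theta+\partial_t\phi)=(\partial_s^2+\partial_t^2)\phi=\mathcal O(k^2),$$
so $|\partial_s\theta+\partial_t\phi|\leq Ck$ on $S_+$. The function $F=\chi_1e^{\phi+i\theta}$ equals $\Theta$ at $t=\delta$ and vanishes at $t=2\delta$. Because $\phi\leq0$, it satisfies $|(\partial_s+i\partial_t)F|\leq Ck$. For $j<0$, its Fourier coefficients in $s$ obey
$$\int_\delta^{2\delta}|F_j'+jF_j|^2\md t\geq2|j|\,|\widehat\Theta(j)|^2 .$$
The sum of the left sides is at most $Ck^2\delta=Ck$, which proves \eqref{HS}.

{\it Step~3.}
By \eqref{HS}, there is a subspace $Y\subset\Ran\Pi_2$ of codimension at most $Ck$ on which $\|(1-\Pi_1)y\|\leq\frac12\|y\|$. By Lemma~\ref{proj}(3), the expression \eqref{twoproj} is non-negative after $\frac1{2\pi}\int w\md s+Ck$ conditions. Summed over the components, $\int w\md s$ equals $b\W'(\tau)$. By Lemma~\ref{stab}, this is $b\W(\tau)+\mathcal O(k)$.\hfill$\Box$\\

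\paragraph{\bf End of the proof of Theorem~\ref{thm1}.}
Take $\lambda=-\varepsilon$ in \eqref{split}. We have $e^{-2\phi}\geq1$. By \eqref{beta}, $\tB_+$ vanishes outside $\{\varphi'_\tau=-\tau\}$, and on that set $\varepsilon e^{-2\phi}=b$. So with $c=(1+\|B\|_\infty)^{-1}$, the integral in \eqref{split} is at least
$$c\left(\|\Db_\ta\tu\|^2_{\Omega'}+\int_{\Omega'}\tB_+|\tu|^2\right).$$
We use the IMS formula, and \eqref{B1} for $\chi_2\tu\in H^1_0(\Omega')$. The last bracket is then at least
$$\left(\|\Db_\ta(\chi_1\tu)\|^2_{S_+}-Ck^2\|\chi_1\tu\|^2_{S_+}\right)
+\left(\|\nabla_\ta(\chi_2\tu)\|^2_{S_+}-Ck^2\|\chi_2\tu\|^2_{S_+}\right).$$
By Proposition~\ref{upper} and Lemma~\ref{few}, $q[u]+\varepsilon\|u\|^2\geq0$ after $\frac b{2\pi}\W(\tau)+Ck$ conditions.\hfill$\Box$\\

\paragraph{\bf Proof of Corollary~\ref{cor}.}
For bounded $\Omega$ the formula is \eqref{main}. Let $\Omega$ be an exterior domain and $\Omega_R=\Omega\cap\{|x|<R\}$. Comparison with $-\tau+\frac14|x-x_0|^2$ shows that the solution of \eqref{obstacle} equals $-\tau$ at every point $x_0$ at distance more than $2\sqrt\tau$ from the boundary. For $\tau$ bounded and $R$ large, the solutions in $\Omega_R$ and in $\Omega_R'$ therefore equal $-\tau$ near $\{|x|=R/2\}$. In particular $\W$ does not depend on $R$.

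The lower bound follows by imposing a Dirichlet condition on $\{|x|=R\}$. For the upper bound, we redefine $\varphi'_\tau$ to be $-\tau$ on $\{|x|>R/2\}$. Then $\phi\leq0$, and $\tB_+$ still vanishes outside $\{\varphi'_\tau=-\tau\}$. The argument above thus applies to functions of bounded support. These form a core, and all the conditions used are continuous on $H^1(\Omega_R)$. This proves the formula.

Finally, fix $\eta\in\,]0,1[$ and consider
$$\psi_\pm=-\tau+\tfrac{1\pm\eta}2\Big(\sqrt{2\tau/(1\pm\eta)}-\dist(\cdot,\partial\Omega)\Big)_+^2 ,$$
with $\Omega_R$ in place of $\Omega$ in the exterior case. For small $\tau$ we have $\Delta\psi_-\leq1$ everywhere, and $\Delta\psi_+\geq1$ on $\{\psi_+>-\tau\}$. By \eqref{beta} and the maximum principle, $\psi_+\leq\varphi_\tau\leq\psi_-$. Hence $\partial_\nu\varphi_\tau$ lies between $\sqrt{2\tau(1-\eta)}$ and $\sqrt{2\tau(1+\eta)}$.\hfill$\Box$

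\section{Positive energies}\label{sec-above}

\subsection{Localization of the contact set}\label{sec-loc}
The map $\tau\mapsto\varphi_\tau$ is continuous from $[\tau_0,\infty]$ to $C^1(\overline\Omega)$. By compactness, it is enough to prove Theorems~\ref{thm2} and~\ref{thm3} for $\tau$ near a given $\tau_*\in[\tau_0,\infty]$. Fix smooth open sets, possibly empty, with
$$\{\varphi_{\tau_*}\leq-\tfrac34\tau_0\}\subset G_0\Subset G\Subset G_1\Subset\{\varphi_{\tau_*}<-\tfrac12\tau_0\}.$$
For $\tau$ near $\tau_*$ we have $K_\tau\subset G_0$, and $\varphi_\tau\leq-\tau_0/4$ on $G_1$. The same holds for $\varphi'_\tau$ when $\delta$ is small.

Fix a smooth partition of unity $\zeta_1^2+\zeta_2^2=1$ with $\zeta_1\in C_0^\infty(G)$ and $\zeta_1=1$ on $G_0$. By \eqref{beta}, $\M(\tau)=\int(\zeta_1B-\varphi_\tau\Delta\zeta_1)$. Lemma~\ref{stab} therefore gives, near $\tau_*$,
\begin{equation}\label{lip}
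|\M(\tau_1)-\M(\tau_2)|\leq C|\tau_1-\tau_2|,\qquad|\M'(\tau)-\M(\tau)|\leq C\delta .
\end{equation}

\begin{lem}\label{AC}
Let $\ta\in W^{1,p}(G)$ have a bounded field $\tB\geq0$ vanishing outside $G_0$, and let $\Phi=\frac1{2\pi}\int_G\tB$. Let $n(M)$ be the number of eigenvalues below $M$ of the form $\|\Db_\ta y\|^2$ on $H^1_0(G)$. There are constants $M_0$, $C$ and $C(M)$, independent of $\ta$, such that
$$n(M)\leq\Phi+C(M),\qquad n(M_0)\geq\Phi-C .$$
\end{lem}
\paragraph{\bf Proof.}
In each component of $\mathbb R^2\setminus\overline G$ fix a smooth non-negative bump of integral one. Choose a square containing $\overline G$ and these bumps, and regard it as a torus. We add the bumps to $\tB$ with coefficients in $[0,2\pi[$. In the bounded components we choose the coefficients so as to reproduce the circulations of $\ta$ modulo $2\pi$. In the unbounded one we choose it so that the total flux is $2\pi m$ with $m\in\mathbb Z$. Then $\Phi\leq m\leq\Phi+C$. Up to a gauge transformation, $\ta$ extends to a connection with non-negative field on a line bundle of degree $m$ over the torus.

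By the Riemann--Roch theorem, the corresponding operator $\Db$ has index $m$. The non-zero spectra of $\Db^*\Db$ and $\Db\,\Db^*$ coincide. By \eqref{B2} and Lemma~\ref{few}, $\Db\,\Db^*$ has at most $C(M)$ eigenvalues below $M$. So for each $M>0$, the number of eigenvalues of $\Db^*\Db$ below $M$ lies in $[m,m+C(M)]$. This gives the upper bound.

The field is uniformly bounded on the support of $\zeta_2$. The IMS formula and \eqref{B1} give, on the torus,
$$\|\Db y\|^2\geq\|\Db(\zeta_1y)\|^2+\|\nabla_\ta(\zeta_2y)\|^2-C_0\|y\|^2 .$$
Counting eigenvalues below $1$ and using Lemma~\ref{few}, we get $m\leq n(1+C_0)+C$.\hfill$\Box$

\subsection{The Dirichlet problem}

\begin{prop}\label{dir}
There is a subspace $\mathcal D\subset H^1_0(\Omega)$, of dimension at least $\frac b{2\pi}\M(\tau)-C\ln b$, on which $q[u]\leq\frac\varepsilon4\|u\|^2$.
\end{prop}
\paragraph{\bf Proof.}
Let $\tau_1=\tau+2b^{-1}\ln b$ and $\phi=b\varphi_{\tau_1}$. By Lemma~\ref{AC} and \eqref{lip}, there is a space of functions $y\in H^1_0(G)$, of dimension at least $\frac b{2\pi}\M(\tau)-C\ln b$, such that $F=\Db_\ta y$ satisfies $\|F\|^2\leq M_0\|y\|^2$. We correct these functions by a duality argument.

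{\it Step~1.}
Let $\chi=\min(1,b\dist(\cdot,\partial\Omega))$. We have $\phi\geq-C$ wherever $\nabla\chi\neq0$ or $\tB<0$. So \eqref{B2} gives, for all $v\in H^1(\Omega)$,
$$\|\nabla_\ta(\chi v)\|^2\leq2\|D_\ta v\|^2+Cb^2\|e^\phi v\|^2 .$$
By Lemma~\ref{few}, after a bounded number of conditions on $y$, the function $F$ is orthogonal to the eigenfunctions of $\|\nabla_\ta\cdot\|^2$ on $H^1(\Omega)$ with eigenvalue below $8M_0$. Then
$$|\langle F,v\rangle|^2=|\langle F,\chi v\rangle|^2
\leq\tfrac14\|y\|^2\left(\|D_\ta v\|^2+Cb^2\|e^\phi v\|^2\right).$$
The Riesz representation theorem provides $r,f\in L^2(\Omega)$, depending linearly on $y$, such that
$$\langle F,v\rangle=-\langle r,D_\ta v\rangle+\langle f,e^\phi v\rangle,\qquad
\|r\|\leq\tfrac12\|y\|,\quad\|f\|\leq Cb\|y\| .$$
No boundary condition is imposed on $v$. Hence the extension of $r$ by zero solves $\Db_\ta r=F-e^\phi f$ in $\mathbb R^2$, and by ellipticity $r\in H^1_0(\Omega)$.

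Put $\tu=y-r$ and $u=e^{-\phi}\tu$. The map $y\mapsto u$ is injective, $\Db_\ta\tu=e^\phi f$, and
\begin{equation}\label{qdir}
q[u]=\|f\|^2\leq Cb^2\|y\|^2 .
\end{equation}

{\it Step~2.}
Fix $\eta\in C_0^\infty(G_1;[0,1])$ equal to $1$ on $G$. Then $\|\eta\tu\|\geq\frac12\|y\|$. On $G_1$ the function $e^\phi$ is exponentially small, so \eqref{B1} yields
$$\|\nabla_\ta(\eta\tu)\|^2\leq C_1\|y\|^2+Cb\int_{K_{\tau_1}}|\tu|^2 .$$
By Lemma~\ref{few}, after a bounded number of further conditions the left side is at least $8C_1\|\eta\tu\|^2\geq2C_1\|y\|^2$. Therefore
$$\|y\|^2\leq Cb\int_{K_{\tau_1}}|\tu|^2\leq Cb\,e^{-2b\tau_1}\|u\|^2 .$$
With \eqref{qdir}, this gives $q[u]\leq Cb^{-2}\varepsilon\|u\|^2$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm2}}
{\it Lower bound.}
Let $\mathcal S$ be the space of Proposition~\ref{lower}, with $\lambda=\varepsilon/4$ and $\rho=5$. The spaces $\mathcal D$ and $\mathcal S$ intersect trivially and are orthogonal for the form $q+\lambda\|\cdot\|^2$. Let $u=u_1+u_2\in\mathcal D\oplus\mathcal S$. We use \eqref{qQ} and the bounds $\|u_1\|^2\leq2\|u\|^2+2\|u_2\|^2$ and $\lambda\|u_2\|^2\leq Q[u_2]$:
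\begin{align*}
q[u]+\lambda\|u\|^2&\leq2\lambda\|u_1\|^2+Q[u_2]+\langle u_2,(P+g)u_2\rangle_\Gamma\\
&\leq4\lambda\|u\|^2+5Q[u_2]+\langle u_2,(P+g)u_2\rangle_\Gamma\leq4\lambda\|u\|^2 .
\end{align*}
Hence
\begin{equation}\label{sum}
\N(\varepsilon)\geq\dim\mathcal D+\dim\mathcal S .
\end{equation}
We conclude by \eqref{dimS2} and Proposition~\ref{dir}. If $\Gamma=\emptyset$, the latter suffices.

{\it Upper bound.}
We use \eqref{split} with $\lambda=\varepsilon$ and with the obstacle parameter $\tau_2=\tau-b^{-1}\ln b$. Then $\varepsilon e^{-2\phi}\leq1$, so the integral in \eqref{split} is at least $\|\Db_\ta\tu\|^2-\|\tu\|^2$. Put $y=\zeta_2\chi_2\tu\in H^1_0(\Omega')$. Since $\tB\leq0$ where $y\neq0$, the IMS formula and \eqref{B1} bound this expression from below by
\begin{align*}
&\left(\|\Db_\ta(\chi_1\tu)\|^2_{S_+}-Ck^2\|\chi_1\tu\|^2_{S_+}\right)
+\left(\|\Db_\ta(\zeta_1\tu)\|^2-C\|\zeta_1\tu\|^2\right)\\
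&\qquad+\left(\|\nabla_\ta y\|^2-C\|y\|^2-Ck^2\|y\|^2_{S_+}\right).
\end{align*}
We apply Proposition~\ref{upper} to the first bracket together with $I(u)$, Lemma~\ref{AC} to the second, and Lemma~\ref{few} to the third. This gives
$$\N(\varepsilon)\leq\frac b{2\pi}\big(\W(\tau_2)+\M'(\tau_2)\big)+Ck .$$
We conclude by $\W(\tau_2)\leq\W(\tau)$ and \eqref{lip}. If $\Gamma=\emptyset$, there are no collar terms, and the same argument gives
$$\N(\varepsilon)\leq\frac b{2\pi}\M(\tau_2)+C\leq\frac b{2\pi}\M(\tau)+C\ln b .$$
\hfill$\Box$

\section{The effect of the de\,Gennes coefficient}\label{sec-two}

We prove Theorem~\ref{thm3}, keeping the notation of Subsection~\ref{sec-loc}. Since $B\geq0$ and $B\not\equiv0$, \eqref{beta} shows that $\varphi_\tau$ is subharmonic and not identically zero. So $\varphi_\tau<0$ in $\Omega$, $\beta_\tau\geq0$, and $\partial_\nu\varphi_\tau>0$ by Hopf's lemma.

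For $\tau\geq\tau_0/2$ we have $\Delta\varphi_\tau=B$ in a fixed neighborhood of $\partial\Omega$. By elliptic regularity and Lemma~\ref{stab}, $\varphi_\tau$ is bounded in $C^\infty$ near $\partial\Omega$, and $\W$ is Lipschitz on $[\tau_0/2,\infty[$. We put $\tau_2=\tau-b^{-1}\ln b$. Replacing $\tau$ by $\tau_2$ changes $b\W$ and $b\M$ by $\mathcal O(\ln b)$.

\subsection{The lower bounds}
Take $\phi$ and $\chi$ as in \eqref{choice}, with $\tau_2$ in place of $\tau$. Now $\tB_-=0$, so \eqref{hyp} holds with $\sigma=1$ for every $\lambda\leq\varepsilon$. Hence
$$\dim\mathcal S\geq\frac1{2\pi}\Big(b\W(\tau)-\int_\Gamma g\md s\Big)-C\ln b .$$
The two lower bounds follow from Proposition~\ref{lower} and from \eqref{sum}.

\subsection{The upper bounds}
Let $\lambda=\pm\varepsilon$. We take $\phi=b\varphi_\tau$ if $\lambda=-\varepsilon$, and $\phi=b\varphi_{\tau_2}$ if $\lambda=\varepsilon$. We conjugate in all of $\Omega$, writing $\tu=e^\phi u$ and $f=\Db_\ta\tu$. Then
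\begin{equation}\label{split2}
q[u]-\lambda\|u\|^2=\int_\Omega e^{-2\phi}\left(|f|^2-\lambda|\tu|^2\right)
+\langle u,(\tP-\partial_\nu\phi+g)u\rangle_\Gamma .
\end{equation}
The boundary estimates below are made on each component of $\Gamma$ and then added.

{\it Step~1. Negative frequencies.}
We choose conformal coordinates in which $\partial_t\varphi_{\tau_*}(\cdot,0)$ is almost constant (see the appendix). For $\tau$ near $\tau_*$, there are then $c,t_0>0$ such that on $\T\times[0,t_0]$,
$$\tB=0,\qquad-\phi\geq0.9\,cbt,\qquad cb\leq w:=-\partial_t\phi(\cdot,0)\leq1.1\,cb .$$
In a suitable gauge $\Db_\ta=i(\partial_t+\tP)$ on this collar. Let $u_p(t)$ be the coefficients of $\tu$ in the eigenbasis of $\tP$, and let $f_p=u_p'+pu_p$. Then
$$u_p(0)=e^{pt}u_p(t)-\int_0^te^{pt'}f_p(t')\md t' .$$
For $p<0$, the Cauchy--Schwarz inequality and an average over $t\in[t_0/2,t_0]$ give
$$|u_p(0)|^2\leq\frac{1.2}{2|p|+1.8\,cb}\int_0^{t_0}e^{1.8cbt}|f_p|^2\md t
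+Ce^{-|p|t_0}\int_0^{t_0}|u_p|^2\md t .$$
Put $L=(|\tP|+cb)^{1/2}$ and $\Pi_-=\mathbf 1(\tP<-C_2\ln b)$. If $C_2$ is large, summing over $p<-C_2\ln b$ yields
\begin{equation}\label{neg}
0.9\int_\Omega e^{-2\phi}|f|^2\geq1.35\,\|L\Pi_-u\|_\Gamma^2-b^{-1}\|\tu\|^2 .
\end{equation}

{\it Step~2. The interior.}
We claim that
\begin{equation}\label{int}
b^{-1}\|f\|^2-\lambda\int_\Omega e^{-2\phi}|\tu|^2-b^{-1}\|\tu\|^2\geq-b^{-1}\langle u,\tP u\rangle_\Gamma
\end{equation}
after $C$ conditions if $\lambda=-\varepsilon$, and after $\frac b{2\pi}\M(\tau_2)+C$ conditions if $\lambda=\varepsilon$.

In the first case $\varepsilon e^{-2\phi}\geq b^{-1}\tB$, and the claim follows from \eqref{B1} and Lemma~\ref{few}. In the second case $\varepsilon e^{-2\phi}\leq b^{-1}$. The IMS formula and \eqref{B1} give
$$\|f\|^2\geq\|\Db_\ta(\zeta_1\tu)\|^2+\|\nabla_\ta(\zeta_2\tu)\|^2-C\|\tu\|^2-\langle u,\tP u\rangle_\Gamma ,$$
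and the claim follows from Lemmas~\ref{AC} and~\ref{few}.

Let $g_1$ be $g$ multiplied by the length element of $\Gamma$ in the parameter $s$. Set
$$V=\frac{w-g_1}{1-b^{-1}},\qquad T=\tP-V .$$
For large $b$ we have $0.9\,cb\leq V\leq1.2\,cb$, and $V/b$ is bounded in $C^\infty(\T)$. Under the conditions above, \eqref{split2}, \eqref{neg} and \eqref{int} give
\begin{equation}\label{bdry}
q[u]-\lambda\|u\|^2\geq(1-b^{-1})\langle u,Tu\rangle_\Gamma+1.35\,\|L\Pi_-u\|^2_\Gamma .
\end{equation}

{\it Step~3. The boundary form.}
We apply Lemma~\ref{proj} with $\Pi_1=1-\Pi_-$ and $\Pi_2=\mathbf 1(T\geq1)$. The phase of $\Theta$ has derivative $V$ plus a constant of size $\mathcal O(\ln b)$. Repeated integration by parts gives $|\widehat\Theta(-j)|\leq C_n(b+j)^{-n}$ for all $j\geq1$ and all $n$. Therefore
\begin{equation}\label{hankel}
\|L^2\Pi_-\Pi_2\|+\|\Pi_-\Pi_2T\|\to0\qquad(b\to\infty).
\end{equation}
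In particular Lemma~\ref{proj}(3) applies with $Y=\Ran\Pi_2$. The space $Z=\Ran\Pi_-+\Ran\Pi_2$ thus has codimension at most $\frac1{2\pi}\int V\md s+C\ln b$. Summed over the components of $\Gamma$, this is at most
$$\frac1{2\pi}\Big(b\W(\tau)-\int_\Gamma g\md s\Big)+C\ln b .$$

Let $u|_\Gamma=x+y\in Z$, with $x\in\Ran\Pi_-$ and $y\in\Ran\Pi_2$. Both terms belong to $H^{1/2}$, because $x=\Pi_-u-\Pi_-y$. We have $\langle x,Tx\rangle\geq-1.2\|Lx\|^2$ and $\langle y,Ty\rangle\geq\|y\|^2$. By \eqref{hankel}, the right side of \eqref{bdry} is at least
$$0.15\,\|Lx\|^2+\tfrac12\|y\|^2-o(1)\|x\|\,\|y\|,$$
which is non-negative for large $b$. Adding the numbers of conditions in Steps~2 and~3 gives both upper bounds of Theorem~\ref{thm3}.\hfill$\Box$

\appendix
\section{Boundary coordinates}

Let $\Gamma_j$ be a component of $\partial\Omega$. In the Riemann sphere, the side of $\Gamma_j$ containing $\Omega$ is conformally equivalent to the unit disc. By the Kellogg--Warschawski theorem, the conformal map is a smooth diffeomorphism up to the boundary. Writing the disc variable as $e^{i(s+it)}$, we obtain conformal coordinates $(s,t)\in\T\times[0,t_0]$ near $\Gamma_j$, with $t>0$ in $\Omega$.

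We transform $a$ as a one-form. The quantities $\int|\nabla_au|^2$, $\int|\Db_au|^2$, $\langle u,Pu\rangle$ and $\int\partial_\nu\phi\md s$ then keep their flat expressions. The area element, the magnetic field and the Laplacian are multiplied by a smooth factor that is bounded above and below by positive constants.

Given a positive continuous function $w$ on $\T$, choose a real trigonometric polynomial $p$ such that $1+p'$ is uniformly close to $2\pi w/\int w$. The map $z\mapsto z+p(z)$ is conformal near $\T$ and preserves the side $t>0$. In the new coordinates, the density $w\md s$ is as close to a constant multiple of ${\rm d}s$ as we wish. Section~\ref{sec-two} uses this with $w=-\partial_t\varphi_{\tau_*}(\cdot,0)$.

\end{document}
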